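\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\hlie}{\mathfrak{h}}
\newcommand{\nlie}{\mathfrak{n}}

\begin{document}

\title{An elementary proof of the conjugacy of optimal $SL(2)$-homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ be a nilpotent element in the Lie algebra of a strongly
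  standard reductive group $G$. McNinch proved that the unipotent
  radical of the centralizer of $X$ permutes simply transitively the
  homomorphisms $\SL_2 \to G$ which are optimal for $X$. We deduce
  this theorem from the basic properties of associated cocharacters by
  linear algebra: on a root subgroup of $\SL_2$, each Taylor
  coefficient of an optimal homomorphism is the only solution of a
  linear system determined by the earlier coefficients. The proof uses
  no tilting modules, no exponential isomorphism, and no lifting to
  characteristic $0$. The same linear systems give the version of the
  theorem over an arbitrary ground field, and a dimension count shows
  that the image of an optimal homomorphism is $G$-completely
  reducible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a semisimple group $G$ over an algebraically closed field $k$
of very good characteristic $p$, or more generally a strongly standard
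reductive group (\S\ref{sec:reductive}). In characteristic $0$,
Kostant \cite{kostant} showed that the $\mathfrak{sl}_2$-triples
through a nilpotent element $X \in \glie = \Lie(G)$ are conjugate under
the centralizer of $X$. In characteristic $p$, the corresponding
statement for homomorphisms $\phi:\SL_2 \to G$ is false, as Frobenius
twists show. One therefore restricts attention to homomorphisms which
are \emph{optimal} for $X$: the differential of $\phi$ should send
$\left(\begin{smallmatrix} 0&1\\0&0 \end{smallmatrix}\right)$ to $X$,
and the diagonal torus should map to $G$ by a cocharacter $\Psi$
associated with $X$.

The main theorem of McNinch's paper \cite[Theorem 44]{optimal} says
that two homomorphisms optimal for $X$ are conjugate by exactly one
element of the unipotent radical of $C_G^o(X)$. Our purpose is to give
a short proof of it; see Theorem \ref{theorem:conjugate}. We also
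reprove the companion results of that paper on principal
homomorphisms (Corollary \ref{cor:principal}), on ground fields
(Theorem \ref{theorem:ground-field}), and on complete reducibility
(Theorem \ref{theorem:gcr}).

Conjugacy and complete reducibility were first obtained by Seitz
\cite{seitz}, for his good $A_1$-subgroups and with the help of case
analysis. McNinch's argument is uniform. He reduces to showing that
$\phi$ is determined by $X$ and $\Psi$, and for this he compares the
restriction $e:\G_a \to G$ of $\phi$ to the upper root subgroup with an
exponential $t \mapsto \varepsilon(tX)$. If the two commute, then
$t \mapsto \varepsilon(-tX)e(t)$ is a homomorphism with zero
differential. Were it non-trivial, removing a Frobenius twist would
produce a vector in $\glie$ of $\Psi$-weight at least $2p$, and there
is none. Most of the work goes into the commutation. It requires a
homomorphism over a valuation ring in a number field, a theorem of
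Spaltenstein on centralizers, Seitz's criterion for $\glie$ to be a
tilting module, and a comparison of the centralizers of $X$ and
$\varepsilon(X)$. The later treatments known to us, such as
\cite{mcninch-testerman}, \cite{hague-mcninch} and \cite{bbmr}, rely
on \cite{optimal} or \cite{seitz} for the conjugacy.

We keep McNinch's reduction, and also his idea that a discrepancy
should produce a vector of impossibly large weight. Our observation is
that the commutation is unnecessary. Two homomorphisms $\G_a \to G$
with the same differential agree modulo $t^p$. If they first differ in
degree $n$, then the difference of their coefficients of $t^n$ lies in
$\glie$, just because both are curves in $G$; and in our situation it
has weight $2n \ge 2p$. This is Proposition \ref{prop:additive}. The
bound on the weights is itself a consequence of the injectivity of
$\ad(X)$ in negative degrees (Lemma \ref{lem:weights}).

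Apart from the general theory of linear algebraic groups, the proof of
Theorem \ref{theorem:conjugate} quotes only the separability of
adjoint orbits and the properties of associated cocharacters listed in
Proposition \ref{prop:assoc}. These hold for all nilpotent elements,
make no reference to $\SL_2$, and are also the starting point of
\cite{optimal}. In particular, we do not use the existence of optimal
homomorphisms over $k$, which was proved in \cite{sub-principal}. That
result is quoted only in \S\ref{sub:ground}, to deduce existence over
a ground field.

\section{Reductive groups}
\label{sec:reductive}

Throughout, $k$ is an algebraically closed field of characteristic
$p$, and $K \subset k$ is any subfield. In characteristic $0$, the
arguments remain valid if one puts $p = \infty$ and regards the
condition $X^{[p]}=0$ as satisfied by every nilpotent $X$.

The characteristic is \emph{good} for a connected reductive group if,
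for each irreducible component of the root system, the coefficients of
the highest root are non-zero in $k$. It is \emph{very good} if,
moreover, $r+1$ is non-zero in $k$ for each component of type $A_r$.
Following \cite[\S2]{optimal}, a connected reductive $K$-group is
\emph{strongly standard} if it is separably $K$-isogenous to the
centralizer of a $K$-torus in a product $H_1 \times T_1$, with $T_1$ a
$K$-torus and $H_1$ a semisimple $K$-group in very good
characteristic. The group $\GL_n$ is an example in every
characteristic.

From now on, $G$ is a strongly standard $K$-group. We need two
consequences of this hypothesis: $p$ is good for $G$, and adjoint
orbits are separable, that is,
\begin{equation}
  \label{eq:separable}
  \Lie C_G(X) = \ker \ad(X) \quad \text{for } X \in \glie.
\end{equation}
For $H_1$, see \cite[I.5]{springer-steinberg}. Property
\eqref{eq:separable} is unaffected by torus factors and by separable
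isogenies. It passes to the centralizer of a torus because taking
fixed points of a torus commutes with taking Lie algebras.

If $\lambda$ is a cocharacter of a linear algebraic group and $W$ is a
representation of that group, $W(\lambda;i)$ denotes the subspace on
which $\lambda(a)$ acts as $a^i$ for all $a \in k^\times$. A
cocharacter $\lambda$ of $G$ determines a parabolic subgroup
$P(\lambda)$ with Lie algebra $\bigoplus_{i \ge 0}\glie(\lambda;i)$.
The centralizer $C_G(\lambda)$ of the image of $\lambda$ is a Levi
factor of $P(\lambda)$, and the unipotent radical is
\begin{equation*}
  U(\lambda) = \{g \in G \mid
  \lim_{a \to 0} \lambda(a)g\lambda(a)^{-1} = 1\}.
\end{equation*}

Questions of rationality will be settled by the following remark.

\begin{rem}
  \label{rem:linear}
  Suppose that a system of linear equations over $K$, possibly
  inhomogeneous, has exactly one solution over $k$. Then this solution
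  is $K$-rational. Indeed, applying a $K$-linear projection $k \to K$
  to its coordinates gives a solution again.
\end{rem}

\section{Nilpotent elements and their cocharacters}
\label{sec:nilpotent}

Fix a nilpotent element $X \in \glie$. Write $C = C_G^o(X)$ for its
connected centralizer, and $U$ for the unipotent radical of $C$. One
calls a cocharacter $\Psi$ of $G$ \emph{associated} with $X$ when
\begin{enumerate}
\item[(A1)] $X$ lies in $\glie(\Psi;2)$, and
\item[(A2)] $\Psi$ takes values in the derived group of $L = C_G(S)$,
  for some maximal torus $S$ of $C$.
\end{enumerate}

We quote the following from the theory of nilpotent orbits in good
characteristic. Assertion (1) is \cite[Lemma 5.3]{jantzen}, (2) is
\cite[Prop.~5.9]{jantzen}, and (3) is \cite[Props.~5.10 and
5.11]{jantzen}. See \cite{premet} for a case-free approach to this
theory.

\begin{prop}
  \label{prop:assoc}
  \begin{enumerate}
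  \item The cocharacters associated with $X$ form a single
    $C$-conjugacy class.
  \item For each such cocharacter $\Psi$, one has $C \subset P(\Psi)$.
  \item The group $C_\Psi = C \cap C_G(\Psi)$ is connected and
    reductive, $U = C \cap U(\Psi)$, and $C = U \rtimes C_\Psi$.
  \end{enumerate}
\end{prop}

\begin{lem}
  \label{lem:weights}
  Let $\Psi$ be associated with $X$, and write $\glie(i) =
  \glie(\Psi;i)$.
  \begin{enumerate}
  \item The map $\ad(X):\glie(i) \to \glie(i+2)$ is injective for
    $i<0$.
  \item If $X^{[p]}=0$, then $\glie(i) = 0$ whenever $|i| \ge 2p-1$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By \eqref{eq:separable} and Proposition \ref{prop:assoc}(2), the
  kernel of $\ad(X)$ lies in $\bigoplus_{i \ge 0} \glie(i)$. This
  gives (1).

  If $i \le -2p+1$, the $p$ integers $i, i+2, \dots, i+2(p-1)$ are
  negative, so $\ad(X)^p$ is injective on $\glie(i)$ by (1). But
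  $\ad(X)^p = \ad(X^{[p]}) = 0$, whence $\glie(i)=0$. Since roots
  come in opposite pairs, $\glie(-i) = 0$ as well.
\end{proof}

\begin{rem}
  Assertion (2) is \cite[Prop.~30]{optimal}, and its analogue for
  unipotent elements is due to Seitz \cite{seitz}. McNinch also argues
  by iterating $\ad(X)$, but he controls the rank of this map by
  comparison with characteristic $0$.
\end{rem}

\section{Homomorphisms from the additive group}
\label{sec:additive}

In this section $H$ is any linear algebraic group over $k$, and $\hlie
= \Lie(H)$.

\begin{prop}
  \label{prop:additive}
  Let $\lambda$ be a cocharacter of $H$ with $\hlie(\lambda;2n) = 0$
  for all $n \ge p$, and let $e:\G_a \to H$ be a homomorphism such that
  \begin{equation}
    \label{eq:homogeneous}
    \lambda(a)e(t)\lambda(a)^{-1} = e(a^2t)
    \quad \text{for } a \in k^\times,\ t \in k.
  \end{equation}
  Then $e$ is determined by $\lambda$ and $X = de(1)$. If $H$,
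  $\lambda$ and $X$ are defined over $K$, then so is $e$.
\end{prop}

\begin{proof}
  Embed $H$ as a closed subgroup of some $\GL(V)$, and let it act on
  $E = \End(V)$ by conjugation. Let $I$ be the ideal of all polynomial
  functions on $E$ which vanish on $H$. As $H$ is open in its closure
  in $E$,
  \begin{equation*}
    \hlie = \{A \in E \mid df_1(A) = 0 \text{ for all } f \in I\},
  \end{equation*}
  where $df_1$ is the differential of $f$ at the identity matrix.
  Write $e(t) = \sum_{n \ge 0} t^nA_n$ with $A_n \in E$, so that $A_0 =
  1$ and $A_1 = X$. We show that the $A_n$ are determined one after
  another.

  Comparing coefficients of $st^{n-1}$ in $e(s+t) = e(s)e(t)$ gives
  $nA_n = XA_{n-1}$. Thus $A_n = X^n/n!$ for $n<p$.

  Now let $n \ge p$, and put $c(t) = \sum_{i<n} t^iA_i$. Since $c(0) =
  1$ and $e(t) \equiv c(t) + t^nA_n$ modulo $t^{n+1}$, expansion to
  first order shows for $f \in I$ that
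  \begin{equation*}
    0 = f(e(t)) \equiv f(c(t)) + t^n\,df_1(A_n) \pmod{t^{n+1}}.
  \end{equation*}
  Let $b_f$ be the coefficient of $t^n$ in $f(c(t))$; it depends only
  on $f$ and $A_0,\dots,A_{n-1}$. Taking \eqref{eq:homogeneous} into
  account, we see that $A_n$ solves the linear system
  \begin{equation}
    \label{eq:system}
    A \in E(\lambda;2n), \qquad df_1(A) = -b_f \quad \text{for all } f \in I.
  \end{equation}
  The difference of two solutions lies in $\hlie \cap E(\lambda;2n) =
  \hlie(\lambda;2n) = 0$. So $A_n$ is the only solution, and the first
  assertion follows by induction.

  For the second assertion, choose the embedding over $K$. Then $I$ is
  spanned by polynomials over $K$, and only these are needed in
  \eqref{eq:system}. The matrices $X^n/n!$ for $n<p$ are $K$-rational.
  If $n \ge p$ and $A_0,\dots,A_{n-1}$ are $K$-rational, then
  \eqref{eq:system} is a system over $K$, so $A_n$ is $K$-rational by
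  Remark \ref{rem:linear}.
\end{proof}

\begin{rem}
  The underlying principle is familiar from the theory of formal
  groups and Hopf algebras: two sequences of divided powers which
  agree below degree $n$ differ in degree $n$ by a primitive element
  (compare \cite{sweedler}).
\end{rem}

\section{Optimal $\SL_2$-homomorphisms}
\label{sec:optimal}

Define homomorphisms $x,y:\G_a \to \SL_2$ and $h:\G_m \to \SL_2$ by
\begin{equation*}
  x(t) = \begin{pmatrix} 1 & t \\ 0 & 1 \end{pmatrix}, \qquad
  y(t) = \begin{pmatrix} 1 & 0 \\ t & 1 \end{pmatrix}, \qquad
  h(a) = \begin{pmatrix} a & 0 \\ 0 & a^{-1} \end{pmatrix}.
\end{equation*}
The elements $X_1 = dx(1)$ and $Y_1 = dy(1)$ satisfy $[X_1,Y_1] = dh(1)$.

\begin{defin}
  A homomorphism $\phi:\SL_2 \to G$ is \emph{optimal for $X$} if
  $d\phi(X_1) = X$ and the cocharacter $\phi \circ h$ is associated
  with $X$.
\end{defin}

In this situation $X^{[p]} = d\phi(X_1^{[p]}) = 0$, so both parts of
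Lemma \ref{lem:weights} apply.

\subsection{Conjugacy of optimal homomorphisms}

\begin{prop}
  \label{prop:determined}
  A homomorphism $\phi$ which is optimal for $X$ is determined by $X$
  and $\Psi = \phi \circ h$.
\end{prop}

\begin{proof}
  The element $Y = d\phi(Y_1)$ satisfies
  \begin{equation}
    \label{eq:Y}
    Y \in \glie(\Psi;-2), \qquad [X,Y] = d\Psi(1),
  \end{equation}
  and by Lemma \ref{lem:weights}(1) no other element does. (This step
  goes back to Kostant \cite{kostant}; it is used in characteristic
  $p$ in \cite[\S2]{mcninch-testerman}.) By Lemma
  \ref{lem:weights}(2), Proposition \ref{prop:additive} applies to
  $\phi \circ x$ with $\lambda = \Psi$, and to $\phi \circ y$ with
  $\lambda = -\Psi$. Both homomorphisms are therefore determined by
  $X$ and $\Psi$. The images of $x$ and $y$ generate $\SL_2$, so the
  same is true of $\phi$.
\end{proof}

\begin{cor}
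  \label{cor:centralizer}
  With the same notation, $C_G(\phi(\SL_2)) = C_G(X) \cap C_G(\Psi)$.
\end{cor}

\begin{proof}
  If $g$ fixes $X$ and $\Psi$, then $\Int(g) \circ \phi = \phi$ by the
  proposition. The other inclusion is clear.
\end{proof}

\begin{theorem}[{\cite[Theorem 44]{optimal}}]
  \label{theorem:conjugate}
  Let $G$ be strongly standard, let $X \in \glie$ with $X^{[p]}=0$,
  and let $U$ be the unipotent radical of $C_G^o(X)$. If $\phi_1$ and
  $\phi_2$ are optimal for $X$, there is exactly one $u \in U$ with
  $\Int(u) \circ \phi_1 = \phi_2$.
\end{theorem}

\begin{proof}
  Put $\Psi_i = \phi_i \circ h$. By Proposition \ref{prop:assoc}, the
  cocharacters $\Psi_1$ and $\Psi_2$ are conjugate under $C = U \rtimes
  C_{\Psi_1}$. Since $C_{\Psi_1}$ is the stabilizer of $\Psi_1$ in
  $C$, exactly one $u \in U$ satisfies $\Int(u) \circ \Psi_1 =
  \Psi_2$. For any $u \in U$ the homomorphism $\Int(u) \circ \phi_1$
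  is optimal for $X$, so by Proposition \ref{prop:determined} this
  equation is equivalent to $\Int(u) \circ \phi_1 = \phi_2$.
\end{proof}

\subsection{Principal homomorphisms}

One calls $\phi:\SL_2 \to G$ \emph{principal} when the nilpotent
element $d\phi(X_1)$ is regular.

\begin{cor}
  \label{cor:principal}
  Principal homomorphisms are optimal, and they lie in a single
  $G$-conjugacy class.
\end{cor}

\begin{proof}
  If $X = d\phi(X_1)$ is regular, every torus of $C_G(X)$ is central
  in $G$, so $L = G$ in (A2). As $\SL_2$ is perfect, $\phi \circ h$
  takes values in the derived group of $G$. Hence $\phi$ is optimal.
  The regular nilpotent elements form one orbit, and Theorem
  \ref{theorem:conjugate} applies.
\end{proof}

\subsection{Rationality over a ground field}
\label{sub:ground}

For part (1) of the next theorem we quote two earlier existence
results, as does the proof in \cite{optimal}.
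\begin{enumerate}
\item[(E1)] If $X^{[p]}=0$, some homomorphism $\SL_2 \to G$ over $k$
  is optimal for $X$ \cite[Theorem 13 and \S4]{sub-principal}.
\item[(E2)] If $X \in \glie(K)$ is nilpotent, some cocharacter
  associated with $X$ is defined over $K$ \cite[Theorem 26]{rational}.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 47]{optimal}}]
  \label{theorem:ground-field}
  Let $X \in \glie(K)$ with $X^{[p]}=0$.
  \begin{enumerate}
  \item Some homomorphism optimal for $X$ is defined over $K$.
  \item If $\phi_1$ and $\phi_2$ are optimal for $X$ and defined over
    $K$, then the element $u \in U$ of Theorem \ref{theorem:conjugate}
    is $K$-rational.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By (E1), (E2) and Proposition \ref{prop:assoc}(1), there is a
  homomorphism $\phi$, optimal for $X$, such that $\Psi = \phi \circ
  h$ is defined over $K$. The unique solution $Y$ of \eqref{eq:Y} is
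  $K$-rational by Remark \ref{rem:linear}. Hence $\phi \circ x$ and
  $\phi \circ y$ are defined over $K$, by Proposition
  \ref{prop:additive}. It follows that $\phi$ is defined over $K$ on
  the open cell $\Omega = y(\G_a)h(\G_m)x(\G_a)$. Thus $\phi^*$ maps
  $K[G]$ into $k[\SL_2] \cap K[\Omega] = K[\SL_2]$, which proves (1).

  For (2), embed $G$ in $\GL(V)$ over $K$, and put $\Psi_i = \phi_i
  \circ h$, $E = \End(V)$ and $E^+ = \bigoplus_{j>0} E(\Psi_1;j)$.
  Since $u \in U(\Psi_1)$, it solves the system
  \begin{equation*}
    v \in 1 + E^+, \qquad v\Psi_1(a) = \Psi_2(a)v
    \quad \text{for all } a \in k^\times.
  \end{equation*}
  On comparing coefficients of powers of $a$, this becomes a linear
  system over $K$. If $v$ is any solution, then $u^{-1}v$ lies in the
  group $1+E^+$ and commutes with $\Psi_1$, so $u^{-1}v = 1$. Now apply
  Remark \ref{rem:linear}.
\end{proof}

\subsection{Complete reducibility of the image}

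A subgroup of $G$ is \emph{$G$-completely reducible}, in the sense of
Serre, if each parabolic subgroup containing it has a Levi factor
containing it. We use one general fact: a subgroup of a Levi subgroup
$L$ of $G$ is $G$-completely reducible if and only if it is
$L$-completely reducible \cite[Prop.~3.2]{serre}. The reduction to $L$
in the next proof is McNinch's; the dimension count replaces his study
of limits of optimal homomorphisms.

\begin{theorem}[{\cite[Theorem 52]{optimal}}]
  \label{theorem:gcr}
  If $\phi:\SL_2 \to G$ is optimal for $X$, then $\phi(\SL_2)$ is
  $G$-completely reducible.
\end{theorem}

\begin{proof}
  Put $\Psi = \phi \circ h$, and take $S$ and $L = C_G(S)$ as in (A2).
  Then $S$ is a maximal torus of $C_\Psi$, and $\phi(\SL_2) \subset L$
  by Corollary \ref{cor:centralizer}. It suffices to prove that a
  parabolic subgroup $Q$ of $L$ which contains $\phi(\SL_2)$ must equal
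  $L$.

  Let $N$ be the unipotent radical of $Q$. Choose a Levi factor $M$ of
  $Q$ containing the image of $\Psi$, and let $Z$ be the connected
  center of $M$. Then $S \subset Z$ and $M = C_L(Z)$. We will show
  that $\dim Z \le \dim S$; this forces $Z = S$, and so $M = L$.

  The Lie algebra $\nlie$ of $N$ is an $\SL_2$-module through $\phi$,
  so its weights are symmetric about $0$. Writing $\nlie(i) =
  \nlie(\Psi;i)$ and using Lemma \ref{lem:weights}(1), we find that
  \begin{equation*}
    \dim \nlie(2) = \dim \nlie(-2) \le \dim \nlie(0).
  \end{equation*}
  The group $R = Z \cdot (N \cap C_G(\Psi))$ has dimension $\dim Z +
  \dim \nlie(0)$. It centralizes $\Psi$, and it acts trivially on
  $\Lie(Q)/\nlie$ because its image in $Q/N$ is central. Since $X \in
  \Lie(Q)$ has weight $2$, the $R$-orbit of $X$ is contained in $X +
  \nlie(2)$. The stabilizer $D = C_R(X)$ therefore satisfies
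  \begin{equation*}
    \dim D \ge \dim Z + \dim \nlie(0) - \dim \nlie(2) \ge \dim Z.
  \end{equation*}
  On the other hand, $D^o$ lies in the connected reductive group
  $C_\Psi$ and centralizes its maximal torus $S$. Hence $D^o \subset
  S$, and $\dim Z \le \dim S$.
\end{proof}

\end{document}
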